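\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb{C}}
\nc{\Q}{\mathbb{Q}}
\nc{\Z}{\mathbb{Z}}
\nc{\bbK}{\mathbb{K}}
\nc{\Zi}{\Z[\sqrt{-1}]}
\nc{\bfO}{\mathbf{O}}
\nc{\bfR}{\mathbf{R}}
\nc{\U}{\mathbf{U}}
\nc{\Ui}{\U^\imath}
\nc{\Uidot}{\dot{\U}^\imath}
\nc{\Bidot}{\dot{\mathbf{B}}^\imath}
\nc{\Vi}{V^\imath}
\nc{\one}{\mathbf{1}}
\nc{\clB}{\mathcal{B}}
\nc{\clF}{\mathcal{F}}
\nc{\clK}{\mathcal{K}}
\nc{\clL}{\mathcal{L}}
\nc{\g}{\mathfrak{g}}
\nc{\frk}{\mathfrak{k}}
\nc{\frp}{\mathfrak{p}}
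\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}
\nc{\tr}{\on{tr}}
\nc{\qtr}{\on{qtr}}
\nc{\lm}{\lambda}
\nc{\ol}{\overline}
\nc{\inv}{^{-1}}
\nc{\Btil}{\widetilde{B}}

\title[Decomposition of crystal bases over $\imath$quantum groups]{Decomposition of crystal bases over $\imath$quantum groups of arbitrary finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~17B37; Secondary~17B10}

\begin{document}
\maketitle

\begin{abstract}
For every Satake diagram of finite type, we describe at $q=\infty$ the restriction of a finite-dimensional module from the quantum group to the $\imath$quantum group. The crystal basis splits according to explicit families of simple modules, and the members of a family are separated by commuting monomial involutions. It splits further into crystal bases of submodules whose length is an explicit power of two. As an application, we obtain a Peter--Weyl decomposition of the crystal basis of the modified $\imath$quantum group.
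\end{abstract}

\section{Introduction}
Let $(\U,\Ui)$ be a quantum symmetric pair of finite type in the sense of Letzter \cite{Le99} and Kolb \cite{Ko14}. Our purpose is to describe at $q=\infty$, for an arbitrary Satake diagram, how a finite-dimensional $\U$-module decomposes into simple $\Ui$-modules. The problem comes from Watanabe's theory of $\imath$crystals \cite{Wa}.

In diagonal type one is decomposing a tensor product, and the answer is Kashiwara's theorem: the crystal basis is a disjoint union of crystal bases of simple submodules. The same phenomenon underlies the Peter--Weyl decomposition of the crystal basis of the modified quantum group \cite{Ka94,L93}. For other Satake diagrams this statement is false. In \cite{Wa}, Watanabe constructed analogues $\Btil_i$ of the Kashiwara operators for certain quasi-split types. His formulas show that the limit of a simple submodule may be spanned by vectors such as $(b\pm b')/\sqrt2$.

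In \cite[Introduction]{Wb}, the description of the simple submodules at $q=\infty$ is put forward as a goal of $\imath$crystal theory. It is recorded there that the goal had been reached for the diagonal types, for type AI, and for the quasi-split types of real rank one, and that paper settles the case of the trivial submodules in general. Further work on particular classical types includes \cite{Wd,NSW,SW,We}. We know of no earlier result valid for all simple modules and all Satake diagrams, even one restricting the coefficients that can occur.

Let us state our results. Let $G$ be the simply connected group attached to $\U$, with Weyl group $W$, and let $K\subset G$ be the symmetric subgroup attached to $\Ui$. The simple $\Ui$-modules $\Vi(\xi)$ occurring in $\U$-modules are indexed by the dominant weights $\xi$ of $K$. Set
$$
\lm_\xi:=\xi+\rho_K+s,
$$
where $s$ is a fixed central weight, equal to zero if $K$ is semisimple. For dominant $\lm$, the \emph{family} $\clF(\lm)$ is the finite set of those $\xi$ with $\lm_\xi\in W\lm$. Let $k(\lm)$ be the number of positive roots of $G$ orthogonal to $\lm$, and set $r(\lm):=k(\lm_0)-k(\lm)$. Let $M$ be a finite-dimensional $\U$-module with crystal basis $\clB$. We prove the following (Theorems \ref{main1} and \ref{main2}).
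\begin{enumerate}
\item There is a partition $\clB=\bigsqcup_\lm\clB[\lm]$ such that $\clB[\lm]$ spans the limit of the sum of the isotypic components belonging to $\clF(\lm)$.
\item An elementary abelian $2$-group acts on $\C\clB[\lm]$ by monomial matrices, and its eigenspaces are the limits of the individual isotypic components. Hence, each of these limits has an orthonormal basis of vectors with disjoint supports, of the form
$$
2^{-j/2}(\zeta_1b_1+\cdots+\zeta_{2^j}b_{2^j}),\qquad b_a\in\clB,\quad \zeta_a^4=1,\quad j\le r(\lm).
$$
\item The set $\clB[\lm]$ is canonically a disjoint union of crystal bases of $\Ui$-submodules, each of length exactly $2^{r(\lm)}$.
\end{enumerate}
Thus the factor $1/\sqrt2$ of \cite{Wa} is the only kind of obstruction to Kashiwara's theorem, and it is governed by the single number $k(\lm_0)$. The bound $j\le r(\lm)$ is attained. When $k(\lm_0)=0$, as in types AII and EIV, the crystal basis is a union of crystal bases of simple submodules. For the split form of $E_8$, a generic piece has length $16$. Passing to the projective limit, we find that the $\imath$canonical basis of $\Uidot$ is partitioned into finite sets of cardinality $\sum_{\xi\in\clF(\lm)}(\dim\Vi(\xi))^2$ (Theorem \ref{PW}).

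The proof uses neither rank one formulas nor the classification of Satake diagrams, apart from what enters the results we quote. It rests on the remark that an orthogonal projection with entries in $\Z(\!(q\inv)\!)$ tends to a coordinate projection. We produce such projections from the universal $K$-matrix. The use of blocks over such a ring is modelled on Rouquier's treatment of families of Hecke algebra characters \cite{Ro99}, and the limit algebra used for (3) is modelled on Lusztig's asymptotic ring.

We need the eigenvalues of certain central elements, and a product formula for the quantum dimensions. Closely related formulas are known: see \cite{DNTY} for the eigenvalues of the $K$-matrix in the formal setting, \cite{DM20} for central characters, and \cite{Wen12} for dimensions in special cases. We derive what we need directly, by a determinant argument in the manner of Vafa \cite{Va88}.

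Three limitations should be mentioned. The sets $\clB[\lm]$ are given by a finite computation with the $K$-matrix, not by a combinatorial rule. All our statements concern $q=\infty$; we do not claim that $\imath$canonical basis elements span submodules. Finally, the constituents of a piece in (3) have a common multiplicity, which we expect, but do not prove, to be $1$.

Section \ref{sec:qg} collects facts on quantum groups and integral lattices. In Section \ref{sec:iqg} we recall the results on $\imath$quantum groups that we use, and state the two formulas just mentioned. The main theorems are stated and proved in Section \ref{sec:dec}, and are applied to the modified $\imath$quantum group in Section \ref{sec:mod}. The proof of the two formulas does not involve the limit $q\to\infty$, and is postponed to Section \ref{sec:proofs}.

\subsection*{Notation}
\begin{itemize}
\item $\bbK:=\C(v)$, where $v^d=q$ and $d$ is sufficiently divisible. Complex conjugation fixes $v$.
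\item $\bfO:=\Zi[\![v\inv]\!]$ and $\bfR:=\bfO[v]$. A nonzero difference of two powers of $v$ is a unit of $\bfR$.
\item A square matrix is \emph{monomial} if each row and each column has exactly one nonzero entry, and this entry is a fourth root of unity.
\end{itemize}

\section{Quantum groups and crystals}\label{sec:qg}
This section fixes conventions and records two lemmas on integrality.

\subsection{Quantum groups}
Let $G$ be a simply connected semisimple complex group with Lie algebra $\g$, Dynkin diagram $I$, weight lattice $X$ and Weyl group $W$. Normalize the invariant form by $(\alpha_i,\alpha_i)=2d_i$. Let $\U$ be the quantum group over $\bbK$, with the comultiplication and the anti-involution $\wp^*$ of \cite{Wa}. All $\U$-modules are finite-dimensional weight modules, and $\one$ is the trivial module.

For $\mu\in X^+$, the simple module $V(\mu)$ has a canonical basis. It is almost orthonormal for the contragredient Hermitian form, and its limit is the crystal basis $\clB(\mu)$. Let $b_\mu$ and $b_{w_0\mu}$ be the highest and lowest elements of $\clB(\mu)$. A \emph{standard module} is a finite direct sum of modules $V(\mu)$, with this basis and this form. Every module with a crystal base is isomorphic to a standard one, compatibly with the crystal bases.

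Set $C(\mu):=(\mu,\mu+2\rho)$. We take the braiding $c$ for which $c^2$ acts on a copy of $V(\nu)$ in $V(\mu)\otimes V(\mu')$ by $q^{C(\nu)-C(\mu)-C(\mu')}$. It has entries in $\Z[v^{\pm1}]$ in the canonical bases. Let $K_{2\rho}$ act on the weight $\nu$ by $q^{(2\rho,\nu)}$, and set
$$
\qtr(f):=\tr(K_{2\rho}\inv f),\qquad \tr_V:=\on{id}\otimes\qtr:\End(M\otimes V)\to\End(M).
$$

\subsection{Integral lattices}
Extend scalars to $\C(\!(v\inv)\!)$. A linear map between spaces with given bases is \emph{integral} if its entries lie in $\bfR$, and \emph{bounded} if they lie in $\C[\![v\inv]\!]$. A bounded map $f$ has a limit $\ol f$. A basis is \emph{almost orthonormal} if its Gram matrix is congruent to the identity modulo $v\inv\bfO$. For such bases, the adjoint $f^*$ of an integral map is integral, and orthogonal projections are bounded. For a subspace $N$, we write $\ol N$ for the set of limits of its bounded vectors.

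\begin{lem}\label{int}
\begin{enumerate}
\item Let $L$ be a free $\bfR$-module with a finite almost orthonormal basis, and $P\in\End(L)$ a self-adjoint idempotent. Then $\ol P$ is diagonal, and the vectors $Pb$, where $b$ runs over the basis elements with $\ol Pb=b$, form an almost orthonormal basis of $PL$.
\item A unitary matrix over $\Zi$ is monomial.
\end{enumerate}
\end{lem}

\begin{proof}
The limit $\ol P$ is an orthogonal projection with entries in $\Zi$. So $\sum_{b'}|\ol P_{b'b}|^2=\ol P_{bb}\in\{0,1\}$, and $\ol P$ is diagonal. The vectors $Pb$ with $\ol Pb=b$, together with the vectors $(1-P)b$ with $\ol Pb=0$, are congruent to the given basis, and hence form a basis. This proves (1), and (2) is clear.
\end{proof}

\begin{lem}\label{tens}
A tensor product of two standard modules is the image of a standard module under a bounded integral $\U$-isomorphism whose limit is a bijection of crystal bases.
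\end{lem}

\begin{proof}
Consider the weight space of weight $\nu\in X^+$ in $V(\mu)\otimes V(\mu')$. It meets only copies of $V(\nu')$ with $\nu'\ge\nu$, and $C(\nu')>C(\nu)$ if $\nu'>\nu$. Lagrange interpolation in $c^2$ therefore shows that the orthogonal projection onto the highest weight vectors is integral. So each highest weight element of the crystal lifts to a bounded integral highest weight vector. The resulting maps from the $V(\nu)$ are integral, and they preserve crystal bases \cite[Chapter 20]{L93}.
\end{proof}

\section{$\imath$Quantum groups and their simple modules}\label{sec:iqg}
Here we quote the two known theorems on which the paper relies, and introduce the families.

\subsection{$\imath$Quantum groups of finite type}
Fix a Satake diagram (an admissible pair) $(I,I_\bullet,\tau)$. Let $\Ui\subset\U$ be the right coideal subalgebra generated by $E_j,F_j$ for $j\in I_\bullet$, by $K_y$ for $y\in Y^\imath$, and by
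$$
B_i=F_i+\varsigma_iT_{w_\bullet}(E_{\tau(i)})K_i\inv\qquad(i\notin I_\bullet).
$$
We take the parameters $\varsigma_i\in\pm q^{\Z}$ for which stability is proved in \cite{Wb}. Then $\wp^*(\Ui)=\Ui$, so $\U$-modules are semisimple over $\Ui$. At $q=1$, the algebra $\Ui$ specializes to $U(\frk)$, where $\g=\frk\oplus\frp$ is the decomposition under an involution $\theta$ of $G$ \cite{Ko14}. The group $K:=G^\theta$ is connected.

Set $X^\imath:=X/(1+w_\bullet\tau)X$. Call $\mu\in X^+$ \emph{spherical} if its image in $X^\imath$ is zero. By the Cartan--Helgason theorem, the simple $G$-module of highest weight $\mu$ has a line of $K$-invariants if $\mu$ is spherical, and no invariants otherwise.

For $\mu,\mu'\in X^+$, let $L(\mu,\mu')\subset V(\mu)\otimes V(\mu')$ be the $\U$-submodule generated by $v_{w_\bullet\mu}\otimes v_{\mu'}$. It has a crystal base, and an $\imath$canonical basis congruent to the canonical basis modulo $q\inv\Z[q\inv]$ \cite{BW18}. Let $\Bidot$ be the $\imath$canonical basis of the modified algebra $\Uidot$.

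\begin{theo}[\cite{BW18,Wb}]\label{stab}
Let $\zeta\in X^\imath$ be the image of $w_\bullet\mu+\mu'$. The action on the generator is a surjection $\Uidot1_\zeta\to L(\mu,\mu')$. Its kernel is spanned by elements of $\Bidot$, and the remaining elements of $\Bidot1_\zeta$ map bijectively onto the $\imath$canonical basis. This surjection factors through $L(\mu+\tau\nu,\mu'+\nu)$ for all $\nu\in X^+$, and each element of $\Bidot1_\zeta$ has a nonzero image there for large $\nu$. For spherical $\mu$, there is a $\Ui$-homomorphism $V(\mu)\to\one$ sending $v_\mu$ to $1$.
\end{theo}

Apply the first assertion to $L(0,\mu)=V(\mu)$ and to $L(0,0)=\one$. It shows that the last homomorphism kills all $\imath$canonical basis elements other than $v_\mu$. Taking its adjoint, we get:
\begin{equation}\label{sph}
\text{for spherical $\mu$, there is a bounded integral invariant $u_\mu\in V(\mu)$ with limit $b_\mu$.}
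\end{equation}

Let $\phi$ be the diagram automorphism $-w_0\tau$, and let $V^\phi$ denote the twist of a module $V$ by $\phi$.

\begin{theo}[\cite{BK19,Ko20,BW18}]\label{Kmat}
There are $\Ui$-isomorphisms $\clK_V:V\to V^\phi$, natural for $\U$-homomorphisms, with the following properties. Set
$$
\clK_{M,V}:=c_{V^\phi,M}(\clK_V\otimes1)c_{M,V}:M\otimes V\to M\otimes V^\phi.
$$
\begin{enumerate}
\item $\clK_{M\otimes V}=(\clK_M\otimes1)\clK_{M,V}$.
\item $\clK_{M,V}$ is natural in $M$ for $\Ui$-homomorphisms.
\item For $V=V(\mu)$, the map $\clK_V$ is a root of unity times an invertible matrix over $\Z[v^{\pm1}]$.
\item At $q=1$, it is the action of an element $x\in G\phi\subset G\rtimes\langle\phi\rangle$ that induces $\theta$.
\end{enumerate}
\end{theo}

Our $\clK$ is the inverse of the universal $K$-matrix of \cite{BK19}, because our braiding is the inverse of theirs. Assertion (2) is from \cite{Ko20}. Assertion (3) follows from the integrality of the quasi-$K$-matrix \cite{BW18}.

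\subsection{Simple modules}\label{subsec:simple}
Put $q=e^h$. The canonical bases give $\C[\![h]\!]$-lattices which reduce to $G$-modules modulo $h$. Since $\Ui$ is a right coideal, we have $\Hom_{\Ui}(M,N)\simeq(N\otimes M^*)^{\Ui}$. An invariant vector reduces to a $K$-invariant vector, and by Theorem \ref{stab} every $K$-invariant vector lifts. So $\End_{\Ui}(M)$ is a flat deformation of the semisimple algebra $\End_K(M)$.

Lifting idempotents, we obtain for each dominant weight $\xi$ of $K$ an absolutely simple $\Ui$-module $\Vi(\xi)$ over $\C(\!(h)\!)$. These modules are pairwise nonisomorphic. Their dimensions, and their multiplicities in $M$ and in $\Vi(\xi')\otimes M$, are the classical ones. We shall see in Subsection \ref{subsec:pf1} that they are defined over $\bbK$.

Choose a $\theta$-stable pair consisting of a Borel subgroup of $G$ and a maximal torus $T$ in it. Then $T^\theta$ is a maximal torus of $K$, and $\theta$ acts on $X$ as $\phi$. We identify the weights of $T^\theta$ with $\theta$-fixed vectors of $\Q X$, so that $\nu\in X$ restricts to $\nu^\theta:=(\nu+\theta\nu)/2$. Let $W^\theta\subset W$ be the centralizer of $\theta$; it contains the Weyl group $W_K$. Since $\rho$ is regular and $\theta$-fixed, every $\theta$-fixed vector is $W^\theta$-conjugate to a dominant one.

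Let $\Phi_\frk^+$ and $\Phi_\frp^+$ be the multisets of positive weights of $T^\theta$ on $\frk$ and on $\frp$. Let $\rho_K$ be half the sum of $\Phi_\frk^+$. For $\theta$-fixed $\lm$, set
$$
\Delta(\lm):=\prod_{\alpha\in\Phi^+_\frk}\bigl(q^{(\alpha,\lm)}-q^{-(\alpha,\lm)}\bigr)\prod_{\beta\in\Phi^+_\frp}\bigl(q^{(\beta,\lm)}+q^{-(\beta,\lm)}\bigr).
$$
For $\theta$-fixed $\mu\in X^+$, the element $x$ acts on the classical module $V(\mu)$, and its square is a scalar.

\begin{prop}\label{key}
There is a rational weight $s$ of $T^\theta$, orthogonal to the roots of $K$, for which the following hold, where $\lm_\xi:=\xi+\rho_K+s$.
\begin{enumerate}
\item For every $\U$-module $M$ and every $f\in\End_{\Ui}(M)$,
$$
\qtr(f)=\sum_\xi d_\xi\,\tr\bigl(f\mid\Hom_{\Ui}(\Vi(\xi),M)\bigr),\qquad d_\xi=\frac{\Delta(\lm_\xi)}{\Delta(\lm_0)}.
$$
\item Let $\mu\in X^+$ be $\theta$-fixed. There are an involution $x_\mu$ of the classical module $V(\mu)$, proportional to $x$, and on every standard module an endomorphism $z_\mu$ with entries in $\Zi[v^{\pm1}]$, such that $z_\mu$ acts on each copy of $\Vi(\xi)$ by the scalar
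$$
\sum_\nu\tr\bigl(x_\mu\mid V(\mu)_\nu\bigr)\,q^{2(\lm_\xi,\nu)}.
$$
Here $\nu$ runs over the weights of $T^\theta$.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{sec:proofs}.

\subsection{Families}
\begin{defi}
Let $\Lambda$ be the set of dominant $\lm\in\Q X$ that are $W$-conjugate to some $\lm_\xi$. For $\lm\in\Lambda$, set
$$
\clF(\lm):=\{\xi\mid\lm_\xi\in W\lm\},\qquad r(\lm):=k(\lm_0)-k(\lm),
$$
where $k(\lm)$ is the number of positive roots of $G$ orthogonal to $\lm$. Let $\lm_0^+\in\Lambda$ be the dominant conjugate of $\lm_0$.
\end{defi}

Each $\lm_\xi$ is regular for $K$. So a root of $G$ orthogonal to $\lm_\xi$ is $\theta$-fixed, and its root space lies in $\frp$. The sum of two such roots is never a root, since its root space would lie in $\frk$. Reading off the leading term of $\Delta$, we obtain
\begin{equation}\label{lead}
d_\xi\in2^{-r(\lm)}\,q^{2(\rho,\lm-\lm_0^+)}\bigl(1+v\inv\bfO\bigr)\qquad\text{for all }\xi\in\clF(\lm).
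\end{equation}

Let $\Pi_\lm$ be the set of sums of $\theta$-orbits of fundamental weights $\varpi_i$ with $(\lm,\alpha_i)\ne0$. Let $\xi\in\clF(\lm)$, and write $\lm_\xi=u\lm$ with $u\in W^\theta$. Let $\mu$ be a nonnegative integral combination of $\Pi_\lm$. Then $u\mu$ is the only weight of $V(\mu)$ at which $(\lm_\xi,\cdot)$ is maximal. Let $\epsilon_\mu(\xi)=\pm1$ be the eigenvalue of $x_\mu$ on this weight space. By Proposition \ref{key} (2),
\begin{equation}\label{sign}
q^{-2(\lm,\mu)}z_\mu\text{ acts on $\Vi(\xi)$ by a scalar in }\epsilon_\mu(\xi)+v\inv\bfO.
\end{equation}

\begin{lem}\label{sep}
An element $\xi\in\clF(\lm)$ is determined by the signs $\epsilon_\mu(\xi)$, $\mu\in\Pi_\lm$.
\end{lem}

\begin{proof}
Suppose that $\xi_1,\xi_2$ have the same signs. Write $\lm_{\xi_a}=n_a\lm$, where $n_a\in N_G(T)$ represents an element of $W^\theta$, and set $x_a:=n_a\inv xn_a$. Then $x_2=tx_1$ for some $t\in T$, and $\mu(t)=1$ for all $\mu\in\Pi_\lm$.

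Let $J:=\{j\in I\mid(\lm,\alpha_j)=0\}$. The roots $\alpha_j$, $j\in J$, are $\theta$-fixed and mutually orthogonal. Both $x_1$ and $x_2$ act on their root spaces by $-1$, so $\alpha_j(t)=1$. The character lattice of $T/(1-\theta)T$ has the basis $\Pi_\lm\cup\{\varpi_j\mid j\in J\}$. Hence
$$
t\equiv\prod_{j\in J}\alpha_j^\vee(\pm1)\pmod{(1-\theta)T}.
$$
Conjugation by $T$ multiplies $x_1$ by an arbitrary element of $(1-\theta)T$. Conjugation by the standard lift of $s_j$, $j\in J$, multiplies it by $\alpha_j^\vee(-1)$. So $x_2=gx_1g\inv$ for some $g\in N_G(T)$ fixing $\lm$. The element $n_2gn_1\inv$ centralizes $x$, hence lies in $K$, and it carries $\lm_{\xi_1}$ to $\lm_{\xi_2}$. Both weights are dominant for $K$, so they are equal.
\end{proof}

\section{Decomposition of crystal bases}\label{sec:dec}
We now come to the main results.

\subsection{Statements}
Let $M$ be a $\U$-module with a crystal base $(\clL,\clB)$, and let $M[\xi]$ be its isotypic component of type $\Vi(\xi)$. For $\lm\in\Lambda$, let $\Gamma_\lm$ be the elementary abelian $2$-group with basis $\{\gamma_\mu\mid\mu\in\Pi_\lm\}$. Each $\xi\in\clF(\lm)$ defines a character $\epsilon(\xi):\gamma_\mu\mapsto\epsilon_\mu(\xi)$ of $\Gamma_\lm$. These characters are distinct by Lemma \ref{sep}.

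\begin{theo}\label{main1}
\begin{enumerate}
\item There is a partition $\clB=\bigsqcup_{\lm\in\Lambda}\clB[\lm]$ such that
$$
\C\clB[\lm]=\bigoplus_{\xi\in\clF(\lm)}\ol{M[\xi]}.
$$
\item Let $\Gamma_\lm$ act on $\ol{M[\xi]}$ through $\epsilon(\xi)$. The resulting action on $\C\clB[\lm]$ is by monomial matrices.
\end{enumerate}
\end{theo}

In particular, $\Gamma_\lm$ permutes the set $\clB[\lm]$. The span of an orbit $O$ is induced from a character of the stabilizer, so it is a sum of $|O|$ distinct characters. Each of them is spanned by a vector
\begin{equation}\label{orb}
|O|^{-1/2}\sum_{b\in O}\zeta_bb,\qquad\zeta_b^4=1.
\end{equation}
The vectors \eqref{orb} with character $\epsilon(\xi)$ form an orthonormal basis of $\ol{M[\xi]}$.

\begin{theo}\label{main2}
Let $\lm\in\Lambda$. Then $r(\lm)\ge0$, and $\clB[\lm]$ has a canonical partition into $\Gamma_\lm$-stable subsets, called components, with the following properties.
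\begin{enumerate}
\item Each component is a basis of $\ol N$ for some $\Ui$-submodule $N\subset M$ of length exactly $2^{r(\lm)}$.
\item All constituents $\Vi(\xi)$ of $N$ have the same multiplicity, and their characters $\epsilon(\xi)$ form a coset of a subgroup of the dual group of $\Gamma_\lm$.
\item If $r(\lm)=0$, then $N$ is simple. Two such submodules of the same type, in the same or in different $\U$-modules, are related by a bounded isomorphism whose limit is monomial.
\end{enumerate}
\end{theo}

By (1), an orbit in $\clB[\lm]$ has at most $2^{r(\lm)}$ elements. In the proofs we may assume that $M$ is standard.

\subsection{Proof of Theorem \ref{main1}}\label{subsec:pf1}
Let $P_\lm$ be the projection of $M$ onto $\bigoplus_{\xi\in\clF(\lm)}M[\xi]$. We show that it is a polynomial in the $z_\mu$, and that it is integral. We treat the finitely many $\lm$ occurring in $M$ in order of decreasing length $|\lm|$.

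Let $P$ be the sum of the projections not yet treated, which is integral by induction. Let $\lm$ be of maximal length among the remaining elements. Choose a positive multiple $\mu$ of $\lm$ lying in $X^+$. If $\lm'\neq\lm$ is another remaining element and $\xi'\in\clF(\lm')$, then every weight $\nu$ of $V(\mu)$ satisfies
$$
(\lm_{\xi'},\nu)\le(\lm',\mu)<(\lm,\mu).
$$
Consider the integral operator $y:=\bigl(q^{-2(\lm,\mu)}z_\mu\bigr)^2P$. By \eqref{sign}, its eigenvalue $y_\xi$ on $M[\xi]$ lies in $1+v\inv\bfO$ for $\xi\in\clF(\lm)$. By the inequality above, it lies in $v\inv\bfO$ for the other $\xi$. Let $p(Y):=\prod_{\xi'}(Y-y_{\xi'})$, where $\xi'$ runs over the types occurring in $M$ outside $\clF(\lm)$. Then $p(y_\xi)$ is a unit of $\bfO$ for $\xi\in\clF(\lm)$, and
$$
P_\lm=1-\prod_{\xi\in\clF(\lm)}\Bigl(1-\frac{p(y)}{p(y_\xi)}\Bigr).
$$
So $P_\lm$ is integral.

The same eigenvalues, together with Lemma \ref{sep}, show that the $z_\mu$ separate all the $\Vi(\xi)$. As these eigenvalues lie in $\bbK$, each $M[\xi]$ is defined over $\bbK$. The field $\bbK$ has trivial Brauer group, so $\Vi(\xi)$ is defined over $\bbK$ as well. This justifies the passage from $\C(\!(h)\!)$ to $\C(\!(v\inv)\!)$.

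Distinct isotypic components are orthogonal, so $P_\lm$ is self-adjoint. Lemma \ref{int} (1) now gives assertion (1). For $\mu\in\Pi_\lm$, the operator $q^{-2(\lm,\mu)}z_\mu P_\lm$ is integral. By \eqref{sign} it is bounded, and its limit is the action of $\gamma_\mu$. This limit is unitary on $\C\clB[\lm]$, so it is monomial by Lemma \ref{int} (2). \qed

\subsection{Proof of Theorem \ref{main2}}
Write $r=r(\lm)$. Let $E$ be the set of limits of bounded integral $\Ui$-endomorphisms of $P_\lm M$. It is a ring of matrices over $\Zi$, indexed by $\clB[\lm]$. It is closed under adjoints, and its center contains the image of $\Gamma_\lm$.

Decompose $P_\lm M$ orthogonally into simple submodules. An isomorphism between two of them multiplies the form by a constant, so after rescaling it is bounded with bounded inverse. Therefore the limits of all bounded $\Ui$-endomorphisms form an algebra $\bigoplus_{\xi\in\clF(\lm)}\End(H_\xi)$, where $H_\xi$ is a Hermitian space whose dimension is the multiplicity of $\Vi(\xi)$ in $M$. Every idempotent of this algebra lifts to an idempotent endomorphism. Set $H:=\bigoplus_\xi H_\xi$, and
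$$
\varphi(f):=2^{-r}\tr(f\mid H).
$$

\begin{lem}\label{onb}
The ring $E$ has a $\Zi$-basis that is orthonormal for the form $\varphi(f^*g)$. In particular, $\varphi(E)\subset\Zi$.
\end{lem}

\begin{proof}
Let $V=V(\mu)$ and $V^*=V(-w_0\mu)$. By Lemma \ref{tens}, there are bounded integral $\U$-invariant vectors $a\in V\otimes V^*$ and $a'\in V^*\otimes V$ whose squared norms lie in $1+v\inv\bfO$. We use two standard identities:
$$
\bigl((f\otimes1)a,(g\otimes1)a\bigr)=(a,a)\frac{\qtr(f^*g)}{\dim_qV},\qquad|z|^2=\frac{(a,a)(a',a')}{(\dim_qV)^2},
$$
where $z$ is the scalar $(1\otimes a'^*)(a\otimes1)\in\End(V)$. The second identity shows that $z$ is a unit of $\bfR$. So $f\mapsto(f\otimes1)a$ is a bijection from the integral $\Ui$-homomorphisms $V\to M$ to the integral invariants in $M\otimes V^*$.

By Lemma \ref{tens} and \eqref{sph}, these invariants have an almost orthonormal basis. Now use the first identity, rescale by powers of $v$, and sum over the summands $V$ of $M$. We find that the integral $\Ui$-endomorphisms of $M$ have an almost orthonormal $\bfR$-basis for the form $\qtr(f^*g)$.

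Multiplication by $P_\lm$ is an integral self-adjoint idempotent on this lattice. By Lemma \ref{int}, the integral endomorphisms of $P_\lm M$ have such a basis $\{f_j\}$ too. By Proposition \ref{key} (1) and \eqref{lead}, an endomorphism $f$ of $P_\lm M$ is bounded if and only if $q^{-2(\rho,\lm-\lm_0^+)}\qtr(f^*f)$ is bounded, and the limit of the latter is then $\varphi(\ol f^*\ol f)$. So the limits of the $q^{(\rho,\lm-\lm_0^+)}f_j$ form the required basis. The last assertion follows by pairing with $1\in E$.
\end{proof}

The self-adjoint idempotents of $E$ are diagonal by Lemma \ref{int}, so they commute. The minimal ones therefore define a partition of $\clB[\lm]$, and we call its parts the \emph{components}. They are $\Gamma_\lm$-stable. They do not depend on the identification of $M$ with a standard module, because two identifications differ at $q=\infty$ by a permutation of isomorphic summands, and such a permutation lies in $E$.

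Let $e$ be a minimal self-adjoint idempotent of $E$. Its image is $\ol N$ for a submodule $N$ of length $\dim eH=2^r\varphi(e)$. We must show that $\varphi(e)=1$.

The map $f\mapsto efe$ is an orthogonal projection of the lattice $E$. So $eEe$ is spanned by a subset of the orthonormal basis. Reduce $eEe$ modulo $1+\sqrt{-1}$. By Wedderburn's theorem, a nonzero unital algebra of finite dimension is not spanned by nilpotent elements. Hence some basis element $t\in eEe$ is not nilpotent modulo $1+\sqrt{-1}$.

The $2$-adic limit $\varepsilon:=\lim_nt^{n!}$ is then a nonzero idempotent of $E\otimes\Z_2$. Fix an embedding $\ol\Q\subset\ol{\Q}_2$, and let $n_1\ge1$ be the number of eigenvalues of $t$ on $H$ that are $2$-adic units. Then $2^{-r}n_1=\varphi(\varepsilon)$ is a $2$-adic integer, so $n_1\ge2^r$.

Let $t_1,\dots,t_n$ be all the nonzero eigenvalues of $t$ on $H$. They are algebraic integers, and their power sums $2^r\varphi(t^m)$ lie in $\Q(\sqrt{-1})$. So their product is a nonzero element of $\Zi$. Schur's inequality and the inequality of the means give
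$$
2^r=\tr(t^*t\mid H)\ge\sum_{j=1}^n|t_j|^2\ge n\ge n_1\ge2^r.
$$
Equality holds throughout. Hence $r\ge0$, the operator $t$ is normal, and $|t_j|=1$ for all $j$. So $t^*t$ is a nonzero self-adjoint idempotent of $eEe$. By minimality it equals $e$, and $\varphi(e)=\varphi(t^*t)=1$. This proves (1).

Let $m_\xi$ be the multiplicity of $\Vi(\xi)$ in $N$. The numbers $2^{-r}m_\xi$ define a probability measure on the dual group of $\Gamma_\lm$. Its Fourier coefficients $\varphi(\gamma e)$ are real, lie in $\Zi$, and have absolute value at most $1$. So they belong to $\{0,\pm1\}$. The elements $\gamma$ with nonzero coefficient form a subgroup, on which the coefficient is a character. Hence the measure is uniform on a coset. This proves (2).

For (3), pass to a direct sum, so that both components lie in $M$. Let $e,e'$ be their idempotents. The lattice $e'Ee$ is spanned by one basis element $t$, and $t^*t=\varphi(t^*t)e=e$. So $t$ is a unitary matrix over $\Zi$, and it is monomial. \qed

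\subsection{Consequences}
The partition can be located explicitly at the lowest weight elements. This also shows that the bound on the size of orbits is attained.

\begin{prop}\label{low}
Let $\mu\in X^+$.
\begin{enumerate}
\item If $b\in\clB[\lm]$, then $b\otimes b_{w_0\mu}\in(\clB\otimes\clB(\mu))[\lm+\mu^\theta]$.
\item The orbit of $b_{w_0\mu}\in\clB(\mu)$ has exactly $2^{r(\lm_0^++\mu^\theta)}$ elements. For regular $\mu$, this number is $2^{k(\lm_0)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $V=V(\mu)$. For a bounded operator $f$ on $M\otimes V$, the limit of $q^{-2(\rho,\mu)}\tr_V(f)$ is the matrix coefficient of $\ol f$ between $b_{w_0\mu}$ and itself. By Proposition \ref{key} (1), the operator $\tr_V(P_{\lm'})$ acts on $\Vi(\xi)$ by $\sum d_{\xi'}/d_\xi$. The sum is over the constituents $\xi'\in\clF(\lm')$ of $\Vi(\xi)\otimes V$, counted with multiplicity.

Let $\xi\in\clF(\lm)$. For such a constituent we have $\lm_{\xi'}=\lm_\xi+\nu^\theta$ with $\nu$ a weight of $V$. Hence $(\rho,\lm'-\lm)\le(\rho,\mu)$. Equality forces $\nu$ to be extremal and $\lm'=\lm+\mu^\theta$, and $\xi'$ then has multiplicity one. So (1) follows from \eqref{lead}.

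Now take $M=\one$ and $\lm'=\lm_0^++\mu^\theta$, and apply the same computation to the projection onto a single constituent $\xi'\in\clF(\lm')$ of $V$. It shows that the component of $b_{w_0\mu}$ in $\ol{V[\xi']}$ has squared norm $2^{-r(\lm')}$. Comparison with \eqref{orb} gives (2).
\end{proof}

\begin{cor}
Suppose that the Satake diagram is quasi-split. Then the operators $\Btil_i$ of \cite{Wa} preserve the span of each component, and they commute with the groups $\Gamma_\lm$.
\end{cor}

\begin{proof}
These operators are bounded, and they are defined in terms of the action of $\Ui$. So they commute with the $P_\lm$ and with the rings $E$.
\end{proof}

\begin{ex}
\begin{enumerate}
\item Let $\g=\mathfrak{sl}_2$. The simple modules are given by $B_i\mapsto[m]$ for $m\in\Z$, the families are the sets $\{\pm m\}$, and $k(\lm_0)=1$. For $m\ne0$, the components are the two-element $\imath$crystals of \cite{Wa}, and the generator of $\Gamma_\lm$ acts as $\pm\Btil_i$.
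\item We have $k(\lm_0)=0$ in the diagonal types, in types AII and EIV, and for the pairs $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$ and $(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1})$. In these cases, every simple module has a crystal basis, well defined up to fourth roots of unity. Every crystal basis of a $\U$-module is a disjoint union of these.
\item For the split form of $E_8$, the group $K$ has type $D_8$ and $\lm_0=(7,6,\dots,1,0)$. This vector is orthogonal to four positive roots. A regular family has $135$ members, and each of its components has length $16$.
\end{enumerate}
\end{ex}

\section{Crystal basis of the modified $\imath$quantum group}\label{sec:mod}
\subsection{The Peter--Weyl decomposition}
By Theorem \ref{stab}, the set $\Bidot1_\zeta$ is the projective limit of the crystal bases of the modules $L(\mu,\mu')$. For quasi-split types, this is the crystal basis of $\Uidot$ constructed in \cite{Wa}.

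\begin{theo}\label{PW}
There is a partition $\Bidot=\bigsqcup_{\lm\in\Lambda}\Bidot[\lm]$, together with monomial actions of the groups $\Gamma_\lm$ on the spaces $\C\Bidot[\lm]$, which induces the structure of Theorem \ref{main1} on every $L(\mu,\mu')$. For $\xi\in\clF(\lm)$ and $\zeta\in X^\imath$, the $\epsilon(\xi)$-eigenspace in $\C\Bidot[\lm]1_\zeta$ has dimension $\dim\Vi(\xi)\cdot\dim\Vi(\xi)_\zeta$. In particular,
$$
|\Bidot[\lm]|=\sum_{\xi\in\clF(\lm)}\bigl(\dim\Vi(\xi)\bigr)^2<\infty.
$$
\end{theo}

\begin{proof}
The transition maps $L(\mu+\tau\nu,\mu'+\nu)\to L(\mu,\mu')$ are bounded $\Ui$-homomorphisms. Their limits are coordinate projections, and they intertwine the operators $\ol{P_\lm}$ and $\gamma_\mu$. So the partitions and the actions pass to $\Bidot1_\zeta$.

It remains to show that evaluation on the generator is a bijection
$$
\Hom_{\Ui}\bigl(L(\mu+\tau\nu,\mu'+\nu),\Vi(\xi)\bigr)\to\Vi(\xi)_\zeta
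$$
for large $\nu$. It is injective, since the source module is cyclic. By \cite{Wc}, each vector of $\imath$weight $\zeta$ in a $\U$-module is the image of the generator of some $L(\mu_1,\mu_1')$. So, by Theorem \ref{stab}, all but finitely many elements of $\Bidot1_\zeta$ annihilate $\Vi(\xi)_\zeta$. For large $\nu$, the finitely many exceptions survive in $L(\mu+\tau\nu,\mu'+\nu)$. The kernel of the projection from $\Uidot1_\zeta$ then annihilates $\Vi(\xi)_\zeta$, which gives surjectivity.
\end{proof}

\section{Proofs}\label{sec:proofs}
This section proves Proposition \ref{key}. We work over $\C(\!(h)\!)$ with $q=e^h$, and we abbreviate $\Vi(\xi)$ to $\xi$. Homomorphisms are $\Ui$-linear unless we say otherwise. Since $x^2$ is central in $G$, it acts on all $\U$-modules. Set
$$
\Omega_M:=x^{-2}\clK_{M^\phi}\clK_M\in\End_{\Ui}(M).
$$
Then $\Omega_M\equiv1$ modulo $h$. Theorem \ref{Kmat} (1) and (2) give
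\begin{equation}\label{Om}
\Omega_{M\otimes V}=(\Omega_M\otimes x^{-2})\,\clK_{M,V^\phi}\clK_{M,V}.
\end{equation}
From Theorem \ref{Kmat} (1) and the hexagon identities, we also get
\begin{equation}\label{hex}
\begin{gathered}
\clK_{M,V\otimes V'}=(\clK_{M,V}\otimes1)\,\clK_{M\otimes V,V'},\\
\clK_{M\otimes V,V'}=(1\otimes c)(\clK_{M,V'}\otimes1)(1\otimes c).
\end{gathered}
\end{equation}

\subsection{Reduction to invariant vectors}
\begin{lem}\label{char}
Let $\chi(\mu)\in1+h\C[\![h]\!]$ be given for each spherical $\mu$. Let $\chi$ act on the invariants of each $\U$-module, by $\chi(\mu)$ on those lying in copies of $V(\mu)$. If $\chi(u\otimes u')=\chi u\otimes\chi u'$ for all invariant vectors $u,u'$, then $\chi=1$.
\end{lem}

\begin{proof}
The first nonzero coefficient of $\chi-1$ would define a nonzero $G$-invariant derivation of $\C[G/K]=\bigoplus_\mu V(\mu)^*\otimes V(\mu)^K$. This is impossible, since $\frp^K=0$.
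\end{proof}

\begin{lem}\label{nat}
For all $f:M\to N$ and $g:N\to M$, we have $\Omega_Nf=f\Omega_M$ and $\qtr(fg)=\qtr(gf)$.
\end{lem}

\begin{proof}
Consider the class of maps $f$ for which the assertions hold for all $g$. It contains the $\U$-homomorphisms and is closed under composition. It is also closed under $f\mapsto f\otimes1_V$. For the first assertion, this follows from \eqref{Om} and Theorem \ref{Kmat} (2). For the second, it follows from the fact that $\tr_V$ preserves $\Ui$-linearity.

Every $f$ is the composite of a map $u\otimes1_M$, with $u\in N\otimes M^*$ invariant, and a $\U$-homomorphism. So it suffices to treat an invariant vector $u:\one\to V(\mu)$.

The operator $\Omega$ multiplies $u$ by a scalar $\chi(\mu)$. By \eqref{Om} and Theorem \ref{Kmat} (2), we have $\Omega(u\otimes u')=\Omega u\otimes\Omega u'$. So $\chi=1$ by Lemma \ref{char}.

Next, define $\chi(\mu)$ by $\qtr(u\ell)=\chi(\mu)\ell(u)$ for $\ell:V(\mu)\to\one$. For invariants $u\in V(\mu)$ and $u'\in V'=V(\mu')$, and for $\ell:V(\mu)\otimes V'\to\one$, we compute
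\begin{align*}
\qtr\bigl((u\otimes1)u'\ell\bigr)&=\qtr\bigl(u\,\tr_{V'}(u'\ell)\bigr)\\
&=\chi(\mu)\qtr\bigl(u'\ell(u\otimes1)\bigr)=\chi(\mu)\chi(\mu')\,\ell(u\otimes u').
\end{align*}
Lemma \ref{char} again gives $\chi=1$.
\end{proof}

So $\Omega$ acts on $\xi$ by a scalar $\omega(\xi)\in1+h\C[\![h]\!]$. Moreover, the first formula of Proposition \ref{key} (1) holds for some scalars $d_\xi$, with $d_\xi\equiv\dim\xi$ modulo $h$.

\subsection{The eigenvalues of $\Omega$}
\begin{lem}\label{eig}
There is $s$ as in Proposition \ref{key} such that $\omega(\xi)=q^{2(|\lm_\xi|^2-|\lm_0|^2)}$ for all $\xi$.
\end{lem}

\begin{proof}
Write $\log\omega(\xi)=\sum_{n\ge1}\omega_n(\xi)h^n$.

\emph{The first order term.} Let $\Omega\equiv1+hA$ modulo $h^2$. Let $t_\g$ and $t_\frk$ be the Casimir tensors of $\g$ and $\frk$, and let $C_\frk$ be the Casimir element of $\frk$. We have $c^2\equiv1+2ht_\g$, so \eqref{Om} gives
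$$
A_{M\otimes V}-A_M\otimes1-1\otimes A_V=2t_\g+2(1\otimes\theta)t_\g=4t_\frk.
$$
Hence $A-2C_\frk$ is primitive, and lies in $\g$. It commutes with $\frk$, so it lies in the center of $\frk$. Therefore $\omega_1(\xi)=2(|\lm_\xi|^2-|\lm_0|^2)$ for some complex weight $s$ orthogonal to the roots of $K$.

\emph{A linear relation for the higher terms.} Fix $n\ge2$ and put $u=\omega_n$. By \eqref{Om} and \eqref{hex}, the operator $\Omega_{\xi\otimes V\otimes V'}(\Omega_{\xi\otimes V}\otimes1)\inv$ equals
$$
x^{-2}(1\otimes c)(\clK_{\xi,V'^\phi}\otimes1)(1\otimes c^2)(\clK_{\xi,V'}\otimes1)(1\otimes c),
$$
where $x^{-2}$ acts on $V'$. Take determinants on $\Hom(\xi'',\xi\otimes V\otimes V')$. The braidings contribute a power of $v$. Let $N_{\xi V}^{\xi'}$ denote the multiplicity of $\xi'$ in $\xi\otimes V$. Then
\begin{equation}\label{lant}
\sum_{\xi'}N_{\xi V}^{\xi'}N_{\xi'V'}^{\xi''}\bigl(u(\xi'')-u(\xi')\bigr)=\sum_{\xi'}N_{\xi V'}^{\xi'}N_{\xi'V}^{\xi''}\bigl(u(\xi')-u(\xi)\bigr).
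\end{equation}

First take $V=V(\mu)$, $V'=V(\mu')$ and $\xi''=\xi+\mu^\theta+\mu'^\theta$. Each side of \eqref{lant} has a single term, and
$$
u(\xi+\mu^\theta+\mu'^\theta)-u(\xi+\mu^\theta)=u(\xi+\mu'^\theta)-u(\xi).
$$
The weights $\mu^\theta$ with $\mu\in X^+$ generate the weight lattice of $K$, and $u(0)=0$. It follows that $u$ is the restriction of a linear function.

Next take $V=V'$ to be the adjoint module, and $\xi''=\xi$. Then \eqref{lant} reads
$$
\sum_\nu\bigl(N_{\xi V}^{\xi+\nu}\bigr)^2u(\nu)=0.
$$
Choose $\xi$ on the wall of one simple root $\alpha$ of $K$, and far from the other walls. Then $N_{\xi V}^{\xi+\nu}$ is the dimension of the kernel of $e_\alpha$ on $V_\nu$. This number is invariant under $\nu\mapsto-s_\alpha\nu$. It vanishes if $(\nu,\alpha)<0$, and it is nonzero for $\nu=\alpha$. So the sum is a positive multiple of $u(\alpha)$. Thus $u$ vanishes on the roots of $K$.

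\emph{One-dimensional modules.} Let $\xi$ be one-dimensional. A generator of $\Ui$ of nonzero $Y^\imath$-weight acts on it by zero. The remaining generators are the $K_y$, and the elements $B_i=F_i\pm q_i\inv E_iK_i\inv$ with $w_\bullet\tau(\alpha_i)=\alpha_i$. On a $\U$-module, the eigenvalues of these are powers of $q$, or quantum integers times $\sqrt{\pm1}$. So $\xi$ is defined over $\bbK$, and $\omega(\xi)\in\bbK$.

By Theorem \ref{Kmat} (3), both $\omega(\xi)$ and its inverse are integral over $\C[v^{\pm1}]$. Hence $\omega(\xi)$ is a power of $v$. This shows that $u(\xi)=0$ and that $(s,\xi)$ is rational. The characters of $K$ and its roots together span the weight lattice over $\Q$. So $u=0$, and $s$ is rational.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $R(K)$ be the representation ring. The linear form $\xi\mapsto d_\xi$ on $R(K)$ satisfies $d_{\xi\otimes V}=d_\xi\dim_qV$. So it factors through the coordinate ring of the fibre of $T^\theta/W_K\to T/W$ over $q^{2\rho}$. The point $q^{2\rho}$ is regular, so this fibre is reduced. It consists of the points $q^{2u\rho}$ with $u\in W^\theta$. By Weyl's character formula for $K$,
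$$
d_\xi=D(\lm_\xi),\qquad D(\lm)=\sum_{u\in W^\theta}c_u\,q^{2(u\rho,\lm)},
$$
for some $c_u\in\C(\!(h)\!)$, and $D$ is anti-invariant under $W_K$.

Let $\mu\in X^+$ be $\theta$-fixed, and put $V=V(\mu)$. Identify $V^\phi$ with $V$ by the involution permuting the canonical basis, and use the dual identification for $V^*$. Then $\clK_{\xi,V}$ acts on $\Hom(\xi',\xi\otimes V)$. By \eqref{Om}, its square is the scalar $x^2\omega(\xi')/\omega(\xi)$, and it reduces to $x$ modulo $h$. By Lemma \ref{eig}, its trace is therefore
$$
q^{|\lm_{\xi'}|^2-|\lm_\xi|^2}\tr\bigl(x\mid\Hom_K(\xi',\xi\otimes V)\bigr).
$$
The same reasoning applies to $\clK_{\xi,V^*}\inv$.

Define $\chi_\mu$ and the coefficients $a_\eta$ by
$$
\chi_\mu(\lm):=\sum_\nu\tr(x\mid V_\nu)\,q^{2(\nu,\lm)},\qquad\chi_\mu(\lm)D(\lm)=\sum_\eta a_\eta\,q^{2(\eta,\lm)}.
$$
Apply the Brauer--Klimyk formula to the two eigenspaces of $x$ in $V$, and to the anti-invariant functions $q^{\pm|\lm|^2}D(\lm)$. Use also the identity
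$$
|\nu|^2+2(\nu,u\rho)-C(\mu)=|\nu+u\rho|^2-|\mu+\rho|^2.
$$
We obtain
\begin{equation}\label{two}
\begin{aligned}
d_\xi\,q^{-C(\mu)}\tr_V\clK_{\xi,V}&=\sum_\eta a_\eta\,q^{|\eta|^2-|\mu+\rho|^2}q^{2(\eta,\lm_\xi)},\\
d_\xi\,q^{C(\mu)}\tr_{V^*}\clK_{\xi,V^*}\inv&=\sum_\eta a_\eta\,q^{|\mu+\rho|^2-|\eta|^2}q^{2(\eta,\lm_\xi)}.
\end{aligned}
\end{equation}

The two left-hand sides are equal. Indeed, $\clK_{\xi,V^*\otimes V}$ fixes the coevaluation $a\in V^*\otimes V$. By \eqref{hex}, this means that
$$
(1\otimes c)(\clK_{\xi,V}\otimes1)(1\otimes ca)=(\clK_{\xi,V^*}\inv\otimes1)(1\otimes a).
$$
Now compose with the evaluation $V^*\otimes V\to\one$. Each of the two braidings contributes the inverse twist $q^{-C(\mu)}$, and the equality follows.

It holds for all $\xi$, and the functions $\xi\mapsto q^{2(\eta,\lm_\xi)}$ are linearly independent. So
\begin{equation}\label{sphere}
a_\eta=0\quad\text{unless }|\eta|=|\mu+\rho|.
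\end{equation}

The function $\Delta$ is also a combination of the exponentials $q^{2(u\rho,\lm)}$, and it also has property \eqref{sphere}. In fact, up to the factor $q^{2(\rho,\lm)}$, the product $\chi_\mu\Delta$ is the alternating trace of $xq^{2\lm}$ on the homology of the negative nilradical with coefficients in $V$. By Kostant's theorem \cite{Kos61}, its exponents lie in $W^\theta(\mu+\rho)$. The case $\mu=0$ gives the first claim.

Hence $D':=D-c_1\Delta$ has property \eqref{sphere}, and it has no term with exponent $\rho$. Suppose that $D'\neq0$. Among its exponents $u\rho$, choose one with $(u\rho,\rho)$ maximal. Then $\rho+u\rho$ is an exponent of $\chi_\rho D'$. But $|\rho+u\rho|<|2\rho|$, which contradicts \eqref{sphere}. So $D=c_1\Delta$. Since $d_0=1$, this proves assertion (1).

By \eqref{two} and \eqref{sphere}, the operator $q^{-C(\mu)}\tr_V\clK_{M,V}$ acts on $\xi$ by $\chi_\mu(\lm_\xi)$. By Theorem \ref{Kmat} (3), a multiple of $\clK_V$ by a root of unity has entries in $\Z[v^{\pm1}]$. At $q=1$, the square of this multiple is a rational scalar and a root of unity, hence is $\pm1$. Multiplying by $\sqrt{-1}$ if necessary, we obtain a multiple of $\clK_V$ with entries in $\Zi[v^{\pm1}]$ that specializes to an involution $x_\mu$. Let $z_\mu$ be the same multiple of $q^{-C(\mu)}\tr_V\clK_{M,V}$. The braiding has entries in $\Z[v^{\pm1}]$, so $z_\mu$ has entries in $\Zi[v^{\pm1}]$. This proves assertion (2). \qed

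\end{document}
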